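\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\fs{\footnotesize}

\title{Polynomial-time sampling algorithms for Schur networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Schur network} is a random assignment of integer partitions to the edges of a directed graph, weighted by Littlewood--Richardson coefficients at the vertices. Schur processes are essentially the case of a path. We give a fully polynomial randomized approximation scheme for the partition function, and a polynomial-time approximate sampler, on \emph{every} graph, when each partition has at most three rows, of any length, or else a bounded number of boxes.

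Networks of one-row partitions already contain the permanent and contingency tables. Our result extends their approximability from torus weights to multiplicities of nonabelian groups. In particular, dimensions of spaces of semi-invariants can be approximated in polynomial time for all acyclic quivers, all dimension vectors with entries at most three, and all weights written in unary.

The proof derives a Bochner inequality on Young's lattice from the Hodge index theorem. The inequality controls a random walk only at certain boxes. We show that there are enough of them to fix the whole configuration in a bounded number of rounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Schur process \cite{or} is a chain of random partitions in which each term differs from the previous one by a strip. Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuleti\'c \cite{bbbccv} showed how to sample all such chains by local growth rules. Their method depends on the geometry of a line: Cauchy identities reorder the chain until it becomes trivial, and the partition function is a product.

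This paper asks what can still be sampled when the line is replaced by an arbitrary directed graph. Partitions now merge and split at the vertices, with Littlewood--Richardson weights. There is no product formula, and the partition function is $\#\mathrm P$-hard to compute even for partitions with at most one box, since it contains the permanent \cite{val}. With one row, the partitions are integers and a configuration is a flow. With more rows, the conservation law at a vertex is replaced by the tensor product of representations of $GL_r$, and the partition function counts semi-invariants of quivers.

Our main result, Theorem~\ref{thm:main}, is that these models can be sampled and counted approximately in polynomial time, provided each partition is confined to at most three rows or to a bounded number of boxes. Nothing is assumed about the graph, the edge weights, or the ratios between partition functions of nearby instances. The algorithm is {\tt NetworkSample} of Section~\ref{sec:algo}.

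The proof writes the weights as intersection numbers on products of Grassmannians. We move between configurations through states with a \emph{hole}, where the two ends of one edge disagree by a box $x$. Let $E_x$ be the total weight of these states, and $N_x$ a normalized weight of states with the opposite defect. The Hodge index theorem yields a flow whose energy at $x$ is bounded, up to a polynomial factor, by the largest $N_y$ in the whole diagram (Proposition~\ref{prop:energy}). This is useful only if $E_x$ is at most about the inverse of that maximum, which can fail by an exponential factor. We show that every set in a combinatorially defined family of \emph{tests} contains a box where it holds (Proposition~\ref{prop:tests}). The algorithm finds such boxes by trial and runs a walk on them alone. The other boxes are summed out by recursive calls, on diagrams of strictly smaller complexity.

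The result has two limitations. The samples are approximate in total variation, whereas those of \cite{bbbccv} are exact. And the method does not reach an unbounded number of rows, so it does not give an approximation scheme for general Littlewood--Richardson coefficients.

\smallskip
Let us describe the earlier work on which we build. Jerrum, Sinclair and Vigoda \cite{jsv} approximated the permanent, and we borrow from them the use of holes with learned weights along an annealing path. Approximation schemes for common bases of two matroids and for contingency tables with bounded cells were found recently by OpenAI \cite{oa1,oa2} and by Chen and Liu \cite{cl}. These cover networks of one-row partitions. Chen and Liu turn a signature condition on quadratic forms, coming from log-concave polynomials \cite{alov,bh}, into mixing by a discrete Bochner method (see also \cite{bcdp}). Proposition~\ref{prop:bochner} is an argument of this type. What is new there is the treatment of pairs of boxes that can be added in only one order. The need for tests and for recursion comes from these pairs. Hodge-type inequalities for Schur classes and their twists were studied by Ross and Toma \cite{rt}, and our annealing path is a twist of that kind.

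On the side of multiplicities, Littlewood--Richardson coefficients are $\#\mathrm P$-complete \cite{nar1}. Narayanan \cite{nar2} approximates those that lie in a translate of the Littlewood--Richardson cone, and Leake and Zhang \cite{lz} approximate Kostka numbers within a simply exponential factor. The link between semi-invariants and Schubert calculus is due to Derksen, Schofield and Weyman \cite{dsw}.

\smallskip
Section~\ref{sec:networks} defines Schur networks, gives examples and translates the model into Schubert calculus. Section~\ref{sec:bochner} proves the inequalities. Section~\ref{sec:algo} gives the algorithm and its analysis, and Section~\ref{sec:conclusion} lists what remains open.

\section{Schur networks}\label{sec:networks}

\subsection{Basic definitions}

We identify a partition with its Young diagram, in English convention. The box $(i,c)$ lies in row $i$ and column $c$, and has \emph{content} $c-i$. Schur functions $s_\lambda$ are orthonormal for the scalar product $\br{\cdot,\cdot}$, see \cite{mac}.

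\begin{definition}
A \emph{Schur network} is a finite directed multigraph with a partition $\gamma_e$ and a rational $z_e>0$ on each edge $e$, and partitions $\mu_v,\nu_v\subseteq\gamma_v$ at each vertex $v$. A \emph{configuration} is a family $\Lambda=(\lambda_e)$ of partitions with $\lambda_e\subseteq\gamma_e$. Its weight is
\begin{equation}\label{eq:weight}
W(\Lambda)=\prod_e z_e^{|\lambda_e|}\prod_v\ \sum_{\xi\subseteq\gamma_v}
\Big\langle s_{\mu_v}\prod_{e\text{ into }v}s_{\lambda_e},\,s_\xi\Big\rangle
\Big\langle s_{\nu_v}\prod_{e\text{ out of }v}s_{\lambda_e},\,s_\xi\Big\rangle ,
\end{equation}
and the \emph{partition function} is $Z=\sum_\Lambda W(\Lambda)$. The network is \emph{$k$-thin} if each $\gamma_e$ and each $\gamma_v$ has at most three rows or at most $k$ boxes.
\end{definition}

If $\gamma_v$ is a long enough rectangle with $r$ rows, the factor at $v$ is the dimension of the space of $GL_r$-intertwiners between the incoming and outgoing tensor products. In the input, partitions are written in unary and the $z_e$ in binary.

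\begin{thm}\label{thm:main}
Fix $k$. There is a randomized algorithm which, given a $k$-thin Schur network and $\epsilon\in(0,1)$, runs in time polynomial in the size of the input and in $1/\epsilon$, and returns
\begin{itemize}
\item a number $\hat Z$ such that $|\hat Z-Z|\le\epsilon Z$ with probability at least $1-\epsilon$;
\item if $Z>0$, a configuration whose law is within $\epsilon$ of $W/Z$ in total variation.
\end{itemize}
\end{thm}

\subsection{Examples}

\paragraph{Schur processes.} Put $\lambda(1),\dots,\lambda(n-1)$ on the edges of a path with $n$ vertices. Join the $i$th vertex to an extra vertex by a one-row edge of weight $z_i$, and let all $\mu_v,\nu_v$ be empty. By the Pieri rule, the orientation of this edge imposes $\lambda(i-1)\prec\lambda(i)$ or $\lambda(i-1)\succ\lambda(i)$. We obtain the Schur process of any word in $\{\prec,\succ\}$, conditioned to stay inside the $\gamma_e$.

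\paragraph{Permanents and contingency tables.} Orient a bipartite graph from left to right. Give each left vertex $i$ an alphabet $X_i$ and each right vertex $j$ an alphabet $Y_j$. By the Cauchy identity, the coefficient of $\prod_i s_{\mu_i}(X_i)\prod_j s_{\nu_j}(Y_j)$ in
\[
\prod_{e=(i,j)}\ \prod_{x\in X_i,\ y\in Y_j}\frac1{1-z_exy}
\]
is the partition function of a Schur network. For one-letter alphabets it counts weighted contingency tables, and it is a permanent when all margins equal $1$. Theorem~\ref{thm:main} allows alphabets of up to three letters with arbitrary margins $\mu_i,\nu_j$. It also allows arbitrary alphabets with margins of bounded size.

\paragraph{Semi-invariants of quivers.} Let $Q$ be an acyclic quiver with a vector space $V_v$ of dimension $d_v$ at each vertex. By the Cauchy identity, the ring of polynomial functions on its representations is
\[
\bigoplus_{(\lambda_e)}\ \bigotimes_{e=(u,v)}S_{\lambda_e}V_u\otimes S_{\lambda_e}V_v^* .
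\]
The space $SI(Q,d)_w$ of semi-invariants of weight $w$ is the isotypic component of $\bigotimes_v(\det V_v)^{w_v}$. Let $\mu_v$ and $\nu_v$ be the rectangles with $d_v$ rows of length $\max(w_v,0)$ and $\max(-w_v,0)$ respectively. The sizes $|\lambda_e|$ form an acyclic flow, so all relevant partitions have size at most $M=\sum_v d_v|w_v|$. Hence $\dim SI(Q,d)_w=Z$, where $z_e=1$, $\gamma_v=(M^{d_v})$ and $\gamma_{(u,v)}=\gamma_u$.

\begin{cor}
There is a fully polynomial randomized approximation scheme for $\dim SI(Q,d)_w$, where the input is an acyclic quiver $Q$, a dimension vector $d\le3$ and a weight $w$ in unary.
\end{cor}

\begin{rem}
The results on log-concave polynomials do not apply to \eqref{eq:weight} by taking row lengths as variables. The support of $\br{s_{(a)}s_{(b)},s_{(\lambda_1,\lambda_2)}}$ contains $(a,b;\lambda_1,\lambda_2)=(0,0;0,0)$ and $(1,1;1,1)$, but neither $(1,0;0,1)$ nor $(0,1;0,1)$. So the exchange axiom fails.
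\end{rem}

\subsection{Schur networks via Schubert calculus}

Fix $r$. Let $\Gr$ be the Grassmannian of $r$-planes in $\C^{r+m}$, with tautological bundle $S$ and quotient bundle $Q$. For $\lambda\subseteq(m^r)$, write $\sigma_\lambda=s_\lambda(S^*)$ for the Schubert class and $\lambda^\vee$ for the complementary partition. Let $\G$ be a product of copies of $\Gr$, two for each edge of a graph. Its Schubert classes $\sigma_\tau$ are indexed by tuples $\tau$ of partitions. We use \cite[Chap.~14]{ful} for standard facts.

A function $F$ on such tuples is \emph{geometric} if, up to a positive constant,
\begin{equation}\label{eq:geometric}
F(\tau)=\int_Y\Omega\cdot\phi^*\sigma_\tau ,
\end{equation}
where $Y$ is a smooth irreducible complex projective variety, $\phi:Y\to\G$ is a morphism, and $\Omega$ is a product of nef real divisor classes. Then $F\ge0$, and $F$ vanishes unless $|\tau|$ equals $\deg F:=\dim Y-\deg\Omega$.

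The algorithm never sees $Y$. Call $F$ \emph{explicit of order $j$} if it is given, together with its degree, as
\begin{equation}\label{eq:explicit}
F(\tau)=\sum_{a\in\mathbb N^j}w_a\,[u^a]\prod_v F_v(\tau_v;u_1,\dots,u_j).
\end{equation}
Here the factors of $\G$ are split into groups $v$ of size at most three, and $\tau_v$ is the restriction of $\tau$ to $v$. The $w_a$ and the coefficients of the polynomials $F_v(\tau_v;\cdot)$ are nonnegative rationals, listed in dense tables. For fixed $r$ and $j$, such an $F$ is computable in polynomial time, and its nonzero values lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$.

The recursion uses the following more general sums.

\begin{definition}
A \emph{problem} consists of a geometric and explicit $F$ and, for each edge $e$, a rational $z_e>0$, partitions $\alpha_e,\beta_e$, and a set of boxes $\theta_e$ disjoint from both, such that $\alpha_e\cup\theta_e$ and $\beta_e\cup\theta_e$ are partitions inside $(m^r)$. Order the disjoint union $\theta$ of the $\theta_e$ by setting $x\le y$ if $x$ is weakly above and weakly left of $y$ in the same $\theta_e$. For order ideals $A,B$ of $\theta$, put
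\[
\tau(A,B)=\big(\alpha_e\cup A_e,\ (\beta_e\cup B_e)^\vee\big)_e,\qquad z^A=\prod_e z_e^{|\alpha_e\cup A_e|}.
\]
The \emph{weight} of $A$ is $z^AF(\tau(A,A))$, and $Z$ is the sum of the weights.
\end{definition}

A column of a connected skew shape is \emph{full} if it meets every row. The \emph{complexity} of a connected skew shape is
\begin{itemize}
\item its number of rows, if it has one or two rows;
\item $3$ if it has three rows and no full column, and $4$ if it has three rows and a full column;
\item its number of boxes plus one, if it has at least four rows.
\end{itemize}
The complexity of a problem is the largest complexity of a connected component of $\theta$. It is $0$ if $\theta$ is empty.

\begin{prop}\label{prop:reduction}
A $k$-thin network reduces in polynomial time to a problem with $r=\max(3,k)$, of order $0$ and complexity at most $\max(4,k+1)$. The two have the same $Z$, and $W$ is a marginal of the weight of the problem.
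\end{prop}

\begin{proof}
Replace each vertex $v$ by a directed path. It starts at a source emitting $\mu_v$, merges with the incoming edges one at a time, splits off the outgoing edges one at a time, and ends at a sink absorbing $\nu_v$. Each merge or split carries a Littlewood--Richardson coefficient, and each new edge has $\gamma_e=\gamma_v$ and $z_e=1$. Summing over the new edges gives \eqref{eq:weight}. Take $\alpha_e=\beta_e=\emptyset$, $\theta_e=\gamma_e$, and $m$ large enough.

Each edge presents the class $\sigma_\lambda$ to its tail and $\sigma_{\lambda^\vee}$ to its head. A product of irreducible varieties is irreducible, so it suffices to show that each vertex weight is geometric. For a source or a sink, take a desingularized Schubert variety. For a split, take the diagonal of $\Gr^3$, since $\int\sigma_\lambda\sigma_\mu\sigma_{\nu^\vee}=c^\nu_{\lambda\mu}$.

For a merge, let $Y$ consist of the tuples $(V_1,V_2,V_3,K,[g])$, where $V_i\in\Gr$, $K\subset V_1\oplus V_2\oplus V_3$ has dimension $r$, and $g:\C^{3(r+m)}\to\C^{2r+m}$ is a nonzero linear map vanishing on $K$. This is a projective bundle over a Grassmann bundle over $\Gr^3$. Let $\Omega$ be the top power of the hyperplane class of the space of all $[g]$. By the Porteous formula, $\phi_*\Omega=s_{(m^r)}(S_1^*\oplus S_2^*\oplus S_3^*)$. Its pairing with $\sigma_{\lambda^\vee}\otimes\sigma_{\mu^\vee}\otimes\sigma_\nu$ is $\br{s_{(m^r)},s_\lambda s_\mu s_{\nu^\vee}}=c^\nu_{\lambda\mu}$.
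\end{proof}

Besides positivity, we use only one property of geometric functions. Write $y\lessdot y'$ if the box $y'$ is immediately right of or below $y$, and omit $\phi^*$ from the notation.

\begin{lem}\label{lem:hodge}
Let $Y,\phi,\Omega$ be as in \eqref{eq:geometric}, with $\dim Y-\deg\Omega=|\tau|+2$. Consider the space spanned by the real divisor classes $D$ on $Y$ and by one symbol $K_y$ for each box $y$ addable to $\tau$. The symmetric form
\begin{gather*}
D\cdot D'=\int\Omega DD'\sigma_\tau,\qquad D\cdot K_y=\int\Omega D\sigma_{\tau+y},\qquad
K_y\cdot K_{y'}=\int\Omega\,\sigma_{\tau+y+y'}\quad(y\ne y'),\\
K_y^2=\sum_{y'\gtrdot y,\ y'\text{ addable to }\tau+y}\ \int\Omega\,\sigma_{\tau+y+y'}
\end{gather*}
has at most one positive eigenvalue.
\end{lem}

\begin{proof}
By continuity and scaling, assume that the factors of $\Omega$ are very ample. By Bertini's theorem we may then assume $\Omega=1$.

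Let $X_\tau\subset\G$ be the Schubert variety of class $\sigma_\tau$. Its singular locus has codimension at least three in it \cite{bl}, and $X_{\tau+y}\cap X_{\tau+y'}=X_{\tau+y+y'}$ as schemes \cite{ram}. Let $g$ be a general element of the product of general linear groups acting on $\G$. By Kleiman's transversality theorem \cite{kle}, $\Sigma=\phi^{-1}(gX_\tau)$ is empty or a smooth projective surface, and the curves $K_y=\phi^{-1}(gX_{\tau+y})$ satisfy the first three formulas. By the Pieri rule, the Pl\"ucker class of the factor containing $y$ restricts on $\Sigma$ to the sum of the $K_{y'}$ with $y'$ in that factor. Its degree on $K_y$ is $\sum_{y'}\int\sigma_{\tau+y+y'}$, over the boxes $y'$ of that factor addable to $\tau+y$. Subtracting gives the formula for $K_y^2$.

The surface $\Sigma$ may be disconnected. However, the variety $\{(g,p):\phi(p)\in gX_\tau\}$ is irreducible, because it fibres over $Y\times X_\tau$ in cosets of a connected group. So monodromy permutes the components of $\Sigma$ transitively, and they all carry the same form. The Hodge index theorem on one component concludes the proof.
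\end{proof}

\section{A Bochner inequality on Young's lattice}\label{sec:bochner}

\subsection{Holes and flows}

Fix $z,\alpha,\beta,\theta$ as in a problem, and let $b=|\theta|$. In this section, $Y,\phi,\Omega$ have one spare dimension: $\dim Y-\deg\Omega=|\tau(A,A)|+1$. (The right side does not depend on $A$.) For ideals $A,B$ and divisor classes $D_i$, put
\[
\br{A,B;D_1,\dots,D_j}=z^A\int_Y\Omega D_1\cdots D_j\,\sigma_{\tau(A,B)}.
\]
This vanishes unless $|A|-|B|+j=1$.

The ideals are the vertices of a graph, with an edge \emph{labelled} $x$ from $A$ to $A+x$ whenever $x$ is addable to $A$. Give this edge the weight
\[
E(A,x)=E(A+x,x)=\br{A+x,A}.
\]
\emph{We assume that all these weights are positive.} Summing over the ideals $A$ to which $x$ is addable, define
\[
E_x=\sum_A E(A,x),\qquad N_x(D)=\sum_A\br{A,A+x;D,D}.
\]
For a connected component $\Theta$ of $\theta$, let $N_\Theta(D)=\max_{x\in\Theta}N_x(D)$. We call $\br{A,A;D}$ the \emph{mass} of $D$ at $A$. A class $D$ is \emph{normalized} if it is nef and has total mass $1$. In that case its masses and all $N_x(D)$ are nonnegative.

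A \emph{$D$-flow} is a family of real numbers $v(A,y)$, one for each ideal $A$ and each label $y$ of an edge at $A$, such that
\begin{equation}\label{eq:balance}
\br{A,A;D}+\sum_y v(A,y)E(A,y)=0\qquad\text{for all }A.
\end{equation}
A box $y$ is a \emph{sink} if $v(A,y)+v(A+y,y)\neq0$ for some edge labelled $y$. The flow is \emph{coherent} if, whenever two distinct boxes $y,y'$ are addable to $B$,
\begin{equation}\label{eq:coherent}
\big(v(B,y)-v(B+y',y)\big)\big(v(B,y')-v(B+y,y')\big)\ge0 .
\end{equation}

We build flows by \emph{completion}. Let $\mathcal S$ be an interval in the lattice of ideals. Suppose that $v(A,y)$ is prescribed for $A\in\mathcal S$ and edges leaving $\mathcal S$, and that the masses and the prescribed terms in \eqref{eq:balance} sum to zero over $\mathcal S$. Since $\mathcal S$ is connected, there is a unique way to satisfy \eqref{eq:balance} on $\mathcal S$ by a gradient $v(A,y)=p(A\triangle y)-p(A)$ on the edges inside $\mathcal S$. On a square inside $\mathcal S$, the two factors of \eqref{eq:coherent} are then equal. Note also that \eqref{eq:coherent} holds whenever $v(B,y)$ does not depend on $B$.

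\begin{prop}\label{prop:bochner}
Let $v$ be a coherent $D$-flow, and let $x$ be a box comparable with every sink. Then
\begin{multline}\label{eq:bochner}
N_x(D)-2\sum_A v(A,x)\,v(A+x,x)\,E(A,x)\\
\le\sum_A\Big(\sum_{y\lessdot x}v(A,y)^2E(A,y)+\sum_{y\gtrdot x}v(A+x,y)^2E(A+x,y)\Big).
\end{multline}
Here $A$ runs over the ideals to which $x$ is addable. The inner sums run over the boxes $y$ removable from $A$ and addable to $A+x$, respectively.
\end{prop}

\begin{proof}
Fix $A$ and apply Lemma~\ref{lem:hodge} to $\tau(A,A+x)$. Write $K_y$ for the symbol that adds $y\in\theta$ to $A$, or removes $y\in\theta$ from $A+x$, when $y\ne x$. Write $C_1$ for the symbol that adds $x$ to $A$, and $C_0$ for the one that removes $x$ from $A+x$. Discard the other symbols. Remove from the diagonal entries the nonnegative terms involving boxes outside $\theta$. Finally, multiply the form by $z^A$, and each symbol adding a box of $\theta_e$ to $A$ by $z_e$. The form still has at most one positive eigenvalue, and its entries are now brackets.

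The edges at $A$ are labelled by $x$, by some boxes $y\lessdot x$, and by a set $I$ of boxes incomparable with $x$. The edges at $A+x$ are labelled by $x$, by some boxes $y\gtrdot x$, and by the same set $I$. The symbols $K_y$ are indexed by $I$, and
\begin{gather*}
C_0\cdot D=\br{A,A;D},\qquad C_0\cdot K_y=E(A,y),\qquad C_0^2=\sum_{y\lessdot x}E(A,y),\qquad C_0\cdot C_1=E(A,x),\\
C_1\cdot D=\br{A+x,A+x;D},\qquad C_1\cdot K_y=E(A+x,y),\qquad C_1^2=\sum_{y\gtrdot x}E(A+x,y).
\end{gather*}
Put $v_0=v(A,x)$, $v_1=v(A+x,x)$, $U_A=D+\sum_{y\in I}v(A,y)K_y$ and $U'=U_A+v_0C_1$. By \eqref{eq:balance} at $A$, we have $U'\cdot C_0=-\sum_{y\lessdot x}v(A,y)E(A,y)$. We claim that
\begin{equation}\label{eq:local}
U'^2\le\sum_{y\lessdot x}v(A,y)^2E(A,y).
\end{equation}
If $C_0^2>0$, the signature gives $U'^2C_0^2\le(U'\cdot C_0)^2$, and Cauchy--Schwarz gives \eqref{eq:local}. Otherwise the sum is empty and $C_0^2=U'\cdot C_0=0$. If we had $U'^2>0$, the form would be negative semidefinite on $U'^\perp$, so $C_0$ would lie in its kernel. This contradicts $C_0\cdot C_1>0$.

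By \eqref{eq:balance} at $A+x$,
\[
U'^2=U_A^2+2\omega_A-2v_0v_1E(A,x)+\sum_{y\gtrdot x}\Big(\big(v_0-v(A+x,y)\big)^2-v(A+x,y)^2\Big)E(A+x,y),
\]
where $\omega_A=v_0\sum_{y\in I}\big(v(A,y)-v(A+x,y)\big)E(A+x,y)$. It therefore suffices to show that $\sum_A\omega_A\ge0$ and $\sum_AU_A^2\ge N_x(D)$. Recall that no box incomparable with $x$ is a sink.

In $\sum_A\omega_A$, group the terms with label $y$ from $A=B$ and $A=B+y$. Their sum is
\[
\big(v(B,x)-v(B+y,x)\big)\big(v(B,y)-v(B+x,y)\big)E(B+x,y)\ge0 .
\]

In $\sum_AU_A^2$, the terms $D\cdot D$ sum to $N_x(D)$. The terms $D\cdot K_y$ from $A=B$ and $A=B+y$ both involve $\br{B+y,B+x;D}$, with opposite coefficients, and so cancel. Every other term is a multiple of a nonnegative bracket $\br{B+y+y',B+x}$, with $y,y'$ incomparable with $x$. There are two cases.
\begin{itemize}
\item If $y,y'$ are incomparable, the bracket occurs for $A=B$, $B+y$, $B+y'$ and $B+y+y'$. Its total coefficient is twice the left side of \eqref{eq:coherent}.
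\item If $y\lessdot y'$, it occurs in $K_y^2$ for $A=B$, in $K_y\cdot K_{y'}$ for $A=B+y$, and in $K_{y'}^2$ for $A=B+y+y'$. Its total coefficient is $\big(v(B,y)-v(B+y,y')\big)^2$.
\end{itemize}
Both coefficients are nonnegative.
\end{proof}

Say that $x$ \emph{charges} the edges on the right side of \eqref{eq:bochner}. The edge $(A,A+y)$ is charged by the right or lower neighbour of $y$ if that box is addable to $A+y$. It is charged by the upper or left neighbour if that box is removable from $A$. The right and upper neighbours cannot both charge it, since the box north-east of $y$ would be both inside and outside $A$. The same holds for the lower and left neighbours. So an edge whose label has content $c$ is charged at most once from content $c+1$, at most once from content $c-1$, and by no other box.

For a component $\Theta$ whose contents are $c_-+1,\dots,c_+-1$, give a box of content $c$ the coefficient $G(c)=(c-c_-)(c_+-c)$. On $\Theta$ we have
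\begin{equation}\label{eq:G}
1\le G(c)\le b^2,\qquad 2G(c)-G(c+1)-G(c-1)=2,\qquad G(c\pm1)\ge0 .
\end{equation}

\begin{prop}\label{prop:energy}
Let $R,R'$ be normalized and $D=(R+R')/2$. There is an $(R-R')$-flow without sinks whose energies $e_x=\sum_Av(A,x)^2E(A,x)$, summed over the edges labelled $x$, satisfy
\[
e_x\le2b^3N_\Theta(D)\qquad\text{for every component $\Theta$ and every }x\in\Theta .
\]
\end{prop}

\begin{proof}
The class $R-R'$ has total mass $0$, so completion on the whole lattice gives a coherent flow without sinks. We have $N_x(R-R')+4N_x(D)=2N_x(R)+2N_x(R')\ge0$. Hence the left side of \eqref{eq:bochner} is at least $2e_x-4N_x(D)$. Sum \eqref{eq:bochner} over $x\in\Theta$ with coefficients $G$. By \eqref{eq:G}, this gives $2\sum_{x\in\Theta}e_x\le4b^3N_\Theta(D)$.
\end{proof}

\subsection{Tests}

We now find boxes $x$ for which $E_xN_\Theta(D)$ is polynomially bounded. Number the rows of $\Theta$ from $1$. The \emph{tests} of $\Theta$ are the following sets of boxes.
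\begin{enumerate}
\item[(a)] If $\Theta$ has at least four rows, the only test is $\Theta$ itself.
\item[(b)] If $\Theta$ has at most three rows and has a full column, the tests are its full columns. This case includes all components with one or two rows.
\item[(c)] If $\Theta$ has three rows and no full column, let $c$ be the last column of row $3$. Row $1$ lies strictly to the right of column $c$. For each column $c_1$ meeting rows $1$ and $2$, and each column $c_2$ meeting rows $2$ and $3$, there is a test
\[
\{(1,c_1),\ (2,c_1),\ (2,c+1),\ (2,c),\ (2,c_2),\ (3,c_2)\}.
\]
\end{enumerate}

\begin{lem}\label{lem:progress}
If $P$ meets every test of $\Theta$, then every connected skew shape contained in $\Theta\setminus P$ has smaller complexity than $\Theta$.
\end{lem}

\begin{proof}
In case (a), the smaller shape has fewer boxes. In case (b), it either has fewer rows, or has three rows and no full column. In case (c), a connected skew shape meeting all three rows would contain a test.
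\end{proof}

\begin{prop}\label{prop:tests}
Let $D$ be normalized. Every test of $\Theta$ contains a box $x$ with $E_xN_\Theta(D)\le24b^2$.
\end{prop}

\begin{proof}
We first describe how to \emph{drain} an interval $\mathcal S$ that carries nonnegative masses of total at most $1$. Let $y_1<\dots<y_j$ be boxes that label edges of $\mathcal S$, and let $\bar E_l$ be the total weight of the edges of $\mathcal S$ labelled $y_l$. Let $\mathcal S_l$ be the interval of ideals in $\mathcal S$ that contain exactly $l$ of these boxes, and let $m_l$ be its mass. Fix $i\le j$. On the edges $(A,A+y_l)$ of $\mathcal S$, set
\[
v^i(A,y_l)=-\frac{m_0+\dots+m_{l-1}}{\bar E_l}\quad\text{if }l\le i,\qquad
v^i(A+y_l,y_l)=-\frac{m_l+\dots+m_j}{\bar E_l}\quad\text{if }l\ge i .
\]
For $l\ne i$, give the other end of the edge the opposite value. Then complete on each $\mathcal S_l$. The resulting flow $v^i$ is coherent, and has three properties:
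\begin{itemize}
\item its only possible sink is $y_i$;
\item $|v^i|\le1/\bar E_l$ at both ends of the edges labelled $y_l$;
\item $v^i(A,\cdot)=v^{i+1}(A,\cdot)$ for all $A\notin\mathcal S_i$.
\end{itemize}

\emph{Case (a).} Choose $x$ with $N_x(D)=N_\Theta(D)$. Add the boxes $y<x$ to $\alpha$ and $\beta$, and delete them and the boxes $y>x$ from $\theta$. This changes neither $E_x$ nor $N_x(D)$, and now $x$ charges no edge. Drain the new lattice with $y_1=x$. Then \eqref{eq:bochner} gives $N_x(D)\le2m_0m_1/E_x\le1/E_x$.

In the remaining cases, let $t$ be the least value of $E_x$ on the test.

\emph{Case (b).} Let $y_i=(i,c)$ be the boxes of the full column, and drain the whole lattice. For each $x\in\Theta$ in row $i$, apply \eqref{eq:bochner} to $v^i$, which is allowed since $x$ is comparable with $y_i$. Sum these inequalities with coefficients $G$.

Consider an edge $(A,A+y)$, where $y$ is in row $i$ and not in column $c$. We claim that every box charging this edge sees the same value of the flow as $y$ does. This is clear for boxes in row $i$.
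\begin{itemize}
\item Suppose the lower neighbour $x$ charges it. If $y$ is right of column $c$, then $y_{i+1}<x$, so $y_{i+1}\in A$. If $y$ is left of column $c$, then $y_i\notin A$. So $A\notin\mathcal S_i$, and $v^{i+1}=v^i$ on the edge.
\item Suppose the upper neighbour $x$ charges it. If $y$ is right of column $c$, then $y_i\in A$. If $y$ is left of column $c$, then $y_{i-1}>x$, and $y_{i-1}\notin A$ because $x$ is removable from $A$. So $A\notin\mathcal S_{i-1}$, and $v^{i-1}=v^i$ on the edge.
\end{itemize}
By \eqref{eq:G}, such an edge contributes at least as much to the left side as to the right side, and can be dropped. Each of the at most three labels $y_l$ contributes at most $4b^2/t$ in absolute value to the two sides together. Hence $\sum_{x\in\Theta}N_x(D)\le12b^2/t$.

\emph{Case (c).} We bound $N_x(D)$ for the boxes $x$ right of column $c$. The other boxes are treated by the same argument after rotating $\Theta$ by a half turn. Indeed, \eqref{eq:balance}, \eqref{eq:bochner} and our constructions of coherent flows are all symmetric under reversal of the order.

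Let $w=(2,c)$, $y_1=(1,c_1)$ and $y_2=(2,c_1)$. Let $\mathcal U$ be the interval of ideals containing $w$, and $\mathcal L$ the interval of the others. All edges labelled $y_2$ lie in $\mathcal U$. At least half of $E_{y_1}$ comes from the edges of one of these two intervals. We define $v^1$ and $v^2$ accordingly.
\begin{itemize}
\item Suppose that interval is $\mathcal U$. Send the mass of $\mathcal L$ into $\mathcal U$ by a constant flow on the edges labelled $w$, and complete on $\mathcal L$. Then drain $\mathcal U$, including the mass just received, along $y_1<y_2$. This gives $v^1$ and $v^2$.
\item Suppose it is $\mathcal L$. Send the mass of $\mathcal U$ into $\mathcal L$ in the same way, complete on $\mathcal U$, and drain $\mathcal L$ into $y_1$. This gives $v^1$. For $v^2$, drain the whole lattice into $w$. Then $v^1=v^2$ on $\mathcal U$.
\end{itemize}
In both cases $v^i$ is coherent and has its sink in row $i$. Call an edge \emph{special} if its values in one of the two flows were prescribed rather than obtained by completion. There are at most three classes of special edges. On each class, $\sum v^2E\le2/t$ for both flows and for either end.

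Sum \eqref{eq:bochner} with coefficients $G$ over the boxes right of column $c$, using $v^i$ in row $i$. Among the remaining boxes, only $w$ labels a charged edge. An edge charged from the other row lies in $\mathcal U$. If it is not special, then $v^1=v^2$ on it: by the argument of case (b) in the first construction, and directly in the second. So the nonspecial edges can be dropped as before, and $\sum_xN_x(D)\le3\cdot4b^2\cdot2/t$.
\end{proof}

\section{Sampling algorithm}\label{sec:algo}

By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:problem}
For fixed $r$, fixed order and fixed complexity, problems can be counted and sampled in the sense of Theorem~\ref{thm:main}.
\end{thm}

The proof is by induction on the complexity, for all orders at once. In complexity $0$ there is only one ideal. So assume $\theta\neq\emptyset$. Assume also $\deg F=|\tau(A,A)|$, since otherwise $Z=0$. Then $q=\dim\G-\deg F$ is positive.

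\paragraph{Annealing.} Let $f^{\lambda/\tau}$ be the number of saturated chains of tuples from $\tau$ to $\lambda$, and put
\[
a_{\lambda\kappa}=\frac{f^{\lambda/\kappa}}{|\lambda/\kappa|!}\prod_{x\in\lambda/\kappa}\big(r+\mathrm{content}(x)\big)>0\qquad(\kappa\subseteq\lambda).
\]
These are the coefficients in the expansion $s_\lambda(x_1+h,\dots,x_r+h)=\sum_\kappa a_{\lambda\kappa}h^{|\lambda/\kappa|}s_\kappa(x)$ \cite[I.3, Ex.~10]{mac}, extended multiplicatively to tuples. Let $t$ be a list of $n\in\{q-1,q\}$ positive rationals, with elementary symmetric functions $\mathrm e_j(t)$. For $|\tau|=\dim\G-n$, put
\begin{equation}\label{eq:anneal}
F^t(\tau)=\sum_{j=0}^n\mathrm e_j(t)\sum_{\lambda\supseteq\tau,\ |\lambda/\tau|=j}f^{\lambda/\tau}\sum_{\kappa\subseteq\lambda}a_{\lambda\kappa}F(\kappa),
\end{equation}
and put $F^t(\tau)=0$ for all other $\tau$.

\begin{lem}\label{lem:anneal}
The function $F^t$ is geometric. It is explicit, of order two more than $F$, with tables computable in polynomial time. More precisely, there are $Y',\phi',\Omega'$ as in \eqref{eq:geometric} and nef classes $h,\sigma$, none depending on $t$ or $n$, such that up to the constant in \eqref{eq:geometric},
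\[
F^t(\tau)=\int_{Y'}\Omega'\prod_{i=1}^n(h+t_i\sigma)\,\phi'^*\sigma_\tau .
\]
\end{lem}

\begin{proof}
Let $\mathbb P^p$ be the projective space of tuples $g=(g_i)$ of endomorphisms of $\C^{r+m}$, one for each factor of $\G$. Let $h$ be its hyperplane class, and note that $p\ge q$. Put
\[
Y'=\{(y,V,[g])\in Y\times\G\times\mathbb P^p:\ g_i\,\phi_i(y)\subseteq V_i\text{ for all }i\}.
\]
This is a projective bundle over $Y\times\G$. It is the zero locus of a regular section of $\bigoplus_i\phi^*S_i^*\otimes Q_i\otimes\mathcal O(1)$, so its class is
\[
\sum_{\kappa\subseteq\lambda}a_{\lambda\kappa}\,h^{|\lambda/\kappa|}\,\phi^*\sigma_\kappa\otimes\sigma_{\lambda^\vee}.
\]
Let $\phi'$ be the projection to $\G$, let $\sigma$ be the pullback by $\phi'$ of the sum of the Pl\"ucker classes, and let $\Omega'=\Omega h^{p-q}$. The Pieri rule gives the formula.

Both $a_{\lambda\kappa}$ and $f^{\lambda/\tau}/|\lambda/\tau|!$ are products over the factors of $\G$. So \eqref{eq:anneal} has the form \eqref{eq:explicit}, with two new variables that record $|\lambda/\tau|$ and $|\tau|$.
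\end{proof}

In the term $j=n$ of \eqref{eq:anneal}, $\lambda$ is the tuple of full rectangles, and the sum over $\kappa$ is a computable constant. If this constant is zero, then $F=0$ and we are done. Otherwise $F^t(\tau)>0$ for every $\tau$ of the right size.

For lists $t$ of length $q$, let $W_t(A)=z^AF^t(\tau(A,A))$ and $Z_t=\sum_AW_t(A)$. Start with all $t_i=2^L$, and halve one entry at a time until all $t_i=2^{-L}$. This takes $S=2qL$ stages. Write $W_s$, $Z_s$ and $\pi_s=W_s/Z_s$ for the weights, the partition function and the law after stage $s$. Then
\begin{equation}\label{eq:ratio}
\tfrac12W_{s-1}\le W_s\le W_{s-1},\qquad\text{so that}\qquad\pi_{s-1}\le2\pi_s .
\end{equation}

At $s=0$, the term $j=q$ gives $W_0$ up to a relative error $2^{-L+\mathrm{poly}}$. That term is a constant times a product, over the edges $e$, of functions of $A_e$. Each $A_e$ takes polynomially many values, so we can sum and sample this term directly. At $s=S$, the term $j=0$ is the original weight, and the other terms contribute at most $2^{-L+\mathrm{poly}}$ to $Z_S$. Moreover, $Z$ is either $0$ or at least $2^{-\mathrm{poly}}$. So with $L$ polynomially large, it suffices to estimate $Z_S$ and to sample $\pi_S$. We answer $0$ if the estimate is less than half this lower bound.

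\paragraph{One stage.} Suppose that stage $s$ halves $t_i$. Apply Section~\ref{sec:bochner} to $Y'$ and to the class $\Omega'\prod_{i'\ne i}(h+t_{i'}\sigma)$. The edge weights $E(A,x)$ are given by \eqref{eq:anneal} with $t_i$ omitted, so they are positive. The classes
\[
R=(h+t_i\sigma)/Z_{s-1},\qquad R'=(h+\tfrac12t_i\sigma)/Z_s
\]
are normalized, with masses $\pi_{s-1}$ and $\pi_s$. (All brackets here include the constant of Lemma~\ref{lem:anneal}, which does not affect Section~\ref{sec:bochner}.) Put $D=(R+R')/2$.

The algorithm keeps a \emph{length} $\ell_x>0$ for each box. The lengths are \emph{valid} if $\ell_x\le2E_x/Z_s$ for all $x$. Let $P$ consist of one box of least length from each test of each component. A \emph{cell} is a nonempty set of the form $\{A:A\cap P=P'\}$. If two cells $\mathcal C,\mathcal C'$ differ at a single box $x\in P$, let $E(\mathcal C,\mathcal C')$ be the total weight of the edges between them. The \emph{cell walk} runs in continuous time, and jumps from $\mathcal C$ to $\mathcal C'$ at rate
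\[
\frac{E(\mathcal C,\mathcal C')}{\ell_x\,W_s(\mathcal C)}.
\]
It is reversible with respect to the law of the cell under $\pi_s$.

\begin{lem}\label{lem:walk}
Start the cell walk from the cell of a sample of $\pi_{s-1}$, and run it for time $T$.
\begin{enumerate}
\item[(i)] The expected number of jumps at $x$ is at most $4TE_x/(\ell_xZ_s)$.
\item[(ii)] If the lengths are valid, the final law is within $\sqrt{96b^6/T}$ of stationarity in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
In stationarity, jumps at $x$ occur at rate $2E_x/(\ell_xZ_s)$. With \eqref{eq:ratio}, this gives (i).

For (ii), let $x\in P$ be the box chosen from a test of $\Theta$, and let $x'$ be the box of that test given by Proposition~\ref{prop:tests}. Then $\ell_xZ_s\le\ell_{x'}Z_s\le2E_{x'}$. So the flow of Proposition~\ref{prop:energy} satisfies $\ell_xZ_se_x\le96b^5$.

Let $\psi$ be a function of the cell. Summation by parts in \eqref{eq:balance}, followed by Cauchy--Schwarz, gives
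\begin{equation}\label{eq:transport}
\big(\pi_{s-1}(\psi)-\pi_s(\psi)\big)^2=\Big(\sum_{x\in P}\sum_Av(A,x)E(A,x)\big(\psi(A+x)-\psi(A)\big)\Big)^2\le96b^6\,\mathcal E(\psi),
\end{equation}
where $\mathcal E(\psi)=\sum_{x\in P}\sum_AE(A,x)\big(\psi(A+x)-\psi(A)\big)^2/(\ell_xZ_s)$ is the Dirichlet form of the walk.

Let $1+g$ be the initial density with respect to the stationary law, and let $\mathsf P_T$ be the semigroup. Take $\psi=\mathsf P_{2T}g$. The left side of \eqref{eq:transport} is then $\|\mathsf P_Tg\|_2^4$. The spectral theorem gives $\mathcal E(\psi)\le\|\mathsf P_Tg\|_2^2/T$. Hence $\|\mathsf P_Tg\|_2^2\le96b^6/T$.
\end{proof}

Thus lengths that are too small do not harm accuracy. They only cause too many jumps, and the algorithm can observe this. Set
\[
\delta=\frac{\epsilon}{40S^2},\qquad\eta=\frac{\delta}{4bS},\qquad T=\frac{96b^6}{\eta^2},\qquad M=\Big\lceil\frac{16bT}{\delta}\Big\rceil .
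\]
Take $L$ large enough that the initial sample is within $\eta$ of $\pi_0$. Take $L'$ polynomially large, so that $2^{-L'}\le E_x/Z_s\le2^{L'}$ for all $x$ and $s$. Each stage has its own lengths.

\medskip
{\fs
\noindent\textbf{def} {\tt run}($s$)\\
\indent sample $A$ from the product approximation to $\pi_0$\\
\indent\textbf{for} $s'=1\dots s$\\
\indent\indent run the cell walk of stage $s'$ for time $T$, starting from the cell of $A$\\
\indent\indent\textbf{if} it makes $M$ jumps at some box $x$: \textbf{abort} at once, blaming $(s',x)$\\
\indent\indent sample $A$ from $\pi_{s'}$ conditioned on the final cell\\
\indent\textbf{return} $A$

\medskip
\noindent\textbf{Algorithm} {\tt NetworkSample}\\
\indent\textbf{for} $s=1\dots S$\\
\indent\indent set all lengths of stage $s$ to $2^{-L'}$\\
\indent\indent\textbf{repeat}\\
\indent\indent\indent for each $x$, estimate within $\delta/(4b)$ the probability $p_x$ that {\tt run}($s$) blames $(s,x)$\\
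\indent\indent\indent\textbf{if} some estimate exceeds $3\delta/(4b)$: double that $\ell_x$ and update $P$; \textbf{else break}\\
\indent\indent estimate $Z_s/Z_{s-1}$ by averaging $W_s(A)/W_{s-1}(A)$ over calls to {\tt run}($s-1$)\\
\indent\textbf{Output:} the approximation of $Z_0$ times the estimated ratios, and the result of {\tt run}($S$)\par
}
\medskip

Where a value is needed, an aborted run returns the empty ideal.

\begin{proof}[Proof of Theorem~\ref{thm:problem}]
First suppose that we have exact values of $W_s(\mathcal C)$ and $E(\mathcal C,\mathcal C')$, and exact samples inside cells. Each run makes at most $SbM$ jumps. By Hoeffding's inequality, polynomially many runs make each estimate accurate except with exponentially small probability. Assume that all estimates are accurate.

We claim that the lengths stay valid. They are valid initially. Suppose they have been valid so far, and consider a run in which aborts are disabled. By Lemma~\ref{lem:walk}(ii), each stage maps $\pi_{s'-1}$ to within $\eta$ of $\pi_{s'}$. Markov kernels contract total variation, so the input to stage $s$ is within $S\eta$ of $\pi_{s-1}$. Markov's inequality and Lemma~\ref{lem:walk}(i) now give
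\[
p_x\le\frac{4TE_x}{M\ell_xZ_s}+S\eta\le\frac{\delta}{4b}\Big(\frac{E_x}{\ell_xZ_s}+1\Big).
\]
We double $\ell_x$ only if $p_x>\delta/(2b)$, and hence only if $\ell_x<E_x/Z_s$. This proves the claim. It also shows that each length is doubled at most $2L'+1$ times. We stop the algorithm if this number is ever exceeded.

When the loop for stage $s$ ends, every $p_x$ is at most $\delta/b$. So a run aborts at that stage with probability at most $\delta$. The output of {\tt run}($s$) is therefore within $(S+1)\eta+S\delta\le\epsilon/(20S)$ of $\pi_s$. By \eqref{eq:ratio}, the variable $W_s(A)/W_{s-1}(A)$ lies in $[\frac12,1]$, and its mean under $\pi_{s-1}$ is $Z_s/Z_{s-1}$. Polynomially many runs thus give each ratio within relative error $\epsilon/(5S)$, and their product within relative error $\epsilon/2$.

It remains to provide the exact values and samples. A cell is an interval $\{A:A_-\subseteq A\subseteq A_+\}$, and $A_+\setminus A_-$ avoids $P$. So $W_s(\mathcal C)$ is the partition function of a problem with shape $A_+\setminus A_-$, obtained by adding $A_-$ to $\alpha$ and $\beta$. The ideals of $\mathcal C$ to which a given $x\in P$ is addable also form an interval. So $E(\mathcal C,\mathcal C')$ is the partition function of a problem too, in which $x$ is added to $\alpha$ but not to $\beta$. By Lemma~\ref{lem:anneal}, these problems have polynomial size and order larger by two. By Lemma~\ref{lem:progress}, they have smaller complexity. The induction hypothesis applies to them.

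Let $J$ be a polynomial bound on the number of values, samples and jumps used above. Make every recursive call with accuracy a small constant times $\epsilon/J$. If all rates out of a cell change by a relative error $\rho$, the joint law of the next holding time and jump changes by $O(\rho)$ in total variation. Holding times can be simulated to the required precision with polynomially many bits. So the real algorithm can be coupled with the idealized one, except with probability $\epsilon/4$. The recursion has bounded depth, so the running time is polynomial.
\end{proof}

\begin{rem}
The proof uses nothing about Littlewood--Richardson coefficients beyond Proposition~\ref{prop:reduction}. A vertex of degree at most three may therefore carry the Schubert coefficients of any irreducible subvariety of the corresponding product of Grassmannians, given as a table. One may also impose lower bounds $\alpha_e\subseteq\lambda_e$.
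\end{rem}

\section{Conclusion}\label{sec:conclusion}

We have shown that random partitions with up to three rows, or with boundedly many boxes, can be sampled in polynomial time on any graph. The Hodge index theorem takes over the role that the Cauchy identities play on a line. The degree of the polynomial is large, and it grows with the depth of the recursion.

The restriction to three rows enters only through Proposition~\ref{prop:tests}. Suppose that shapes with $r$ rows admit polynomially many tests satisfying that proposition, up to a polynomial factor, and that these tests exhaust any such shape in a bounded number of rounds. Then Theorem~\ref{thm:main} extends to $r$ rows with no other change. We do not know whether such tests exist for $r=4$.

A single Littlewood--Richardson coefficient is the dimension of a space of semi-invariants whose dimension vector is unbounded \cite{dw}. An approximation scheme for all of them would require avoiding the recursion altogether, and this problem is left open here.

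\end{document}
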